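\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A sharp threshold for hypocoercivity]{Biased velocity jumps in any dimension:\\ a sharp threshold for hypocoercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Calvez, Raoul and Schmeiser proved that solutions of a symmetric one-dimensional run-and-tumble equation converge exponentially fast in $L^2(1/g)$, where $g$ is the non-explicit stationary state. We prove this in every dimension, without symmetry and without any hypothesis on $g$, for turning rates whose spatial variation is of order $1/|x|$. In this class a Lyapunov condition on the mean displacement per run is necessary and sufficient. The result covers every confining signal whose Hessian is $O(1/|x|)$, also for the discontinuous sign response. This threshold is optimal in dimension at least two. If it is relaxed by any unbounded factor, there is a confining signal for which the semigroup on functions of zero mass has norm one at all times.
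\end{abstract}

\maketitle

\section{Introduction}

A kinetic equation with a confining potential usually has an explicit equilibrium. Hypocoercivity methods turn a Poincar\'e inequality for this equilibrium into exponential convergence in a weighted $L^2$ space \cite{DMS}. When confinement is caused by a bias in the velocity jumps, the equilibrium is unknown, and it is not clear that any such inequality holds.

This happens in the run-and-tumble description of bacterial chemotaxis \cite{BB,ODA}. A cell moves in a straight line, tumbles at a rate $K(x,v)$, and then picks a new velocity uniformly at random. The phase space density solves
\begin{equation}\label{kinetic}
 \partial_t f+v\cdot\nabla_x f=\int_V K(x,v')f(t,x,v')\,dv'-K(x,v)f(t,x,v)\,,\qquad f(t=0)=f_I\,.
\end{equation}
Here $x\in\R^d$, the set $V$ is the unit ball ($d\ge1$) or the unit sphere ($d\ge2$), and $dv$ is the uniform probability measure on $V$. Given a stationary probability density $g$, we ask whether there are $C,\lambda>0$ such that
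\begin{equation}\label{hypo}
 \|f(t)-f_\infty\|_{L^2(1/g)}\le Ce^{-\lambda t}\,\|f_I-f_\infty\|_{L^2(1/g)}\,,\qquad f_\infty=g\iint f_I\,dv\,dx\,,
\end{equation}
for all $t\ge0$ and all $f_I\in L^2(1/g):=L^2(dv\,dx/g)$.

The main example is the response to a chemo-attractant with concentration $e^{-U}$,
\begin{equation}\label{example}
 K(x,v)=1+\chi\,\psi\big(v\cdot\nabla U(x)\big)\,,\qquad 0<\chi<1\,.
\end{equation}
We call $\psi$ a \emph{response function} if it is odd and nondecreasing, $0<\psi\le1$ on $(0,\infty)$, and $m\mapsto m\psi(m)$ is locally Lipschitz. Both $\sign$ and $\tanh$ qualify. We call $U\in C^2(\R^d)$ a \emph{confining signal} if $U\to+\infty$ at infinity and $|\nabla U|$ lies between two positive constants outside a ball.

Calvez, Raoul and Schmeiser \cite{CRS} proved \eqref{hypo} for $d=1$ and symmetric rates that do not depend on $x$ on either half-line. They obtained matching upper and lower bounds on $g$ from a Milne problem and then applied \cite{DMS}. They left higher dimensions open. Mischler and Weng \cite{MW} treated $K=1+\chi\sign(x\cdot v)$ in every dimension. Evans and Yolda\c{s} \cite{EY} removed radial symmetry: they treated \eqref{example} for confining signals with $D^2U\to0$ at infinity, under mild conditions on $\psi$ (see also \cite{EY2}). These works prove convergence in weighted $L^1$ norms, and it is stressed in \cite{EY} that the classical $L^2$ methods are not applicable for $d>1$. For unbounded velocities, Bouin, Evans and Ziviani \cite{BEZ} obtain subexponential decay in $L^2(1/g)$, conditionally on bounds for $g$. For other kinetic equations with non-explicit steady states, $L^2$ decay has been related to inequalities of Poincar\'e type by Dietert \cite{Die} and Monmarch\'e \cite{Mon}.

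It is natural to expect that \eqref{hypo} holds for all the signals considered in \cite{EY}. We show that this is false, and we find the exact threshold. For every response function and every $\chi\in(0,1)$:
\begin{itemize}
\item estimate \eqref{hypo} holds for every confining signal with $D^2U(x)=O(1/|x|)$, in every dimension;
\item if $d\ge2$ and $\omega$ increases to infinity, however slowly, then \eqref{hypo} fails for some confining signal with $D^2U(x)=O(\omega(|x|)/|x|)$.
\end{itemize}
The first statement is a special case of our main result, Theorem \ref{thm:main}. That theorem also covers rates which do not derive from a signal, and it gives a necessary and sufficient condition in terms of the vector field
\begin{equation}\label{def-b}
 b(x)=\int_V\frac{v}{K(x,v)}\,dv\,.
\end{equation}
The second statement is Theorem \ref{thm:counter}. It is known that a geometrically ergodic Markov chain may have no $L^2$ spectral gap \cite{Hag,KM}. Here this occurs in the standard chemotaxis model.

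The following heuristic, in the spirit of \cite{FW}, explains the threshold. It is not used in the proofs. On large scales $-\log g$ solves a Hamilton--Jacobi equation, and \eqref{hypo} fails when $-\log g$ has wide flat parts. Along a characteristic, its gradient $q$ satisfies $|\dot q|\le C|D^2U|\,|q|$. Over a distance of order $|x|$ the gradient can therefore become arbitrarily small only if $|x|\,|D^2U|$ is unbounded.

Section 2 contains the construction of $g$ and the main estimate, which says that $g$ has no plateau. We do not determine the asymptotic profile of $g$. Instead, we couple nearby trajectories and show that cells arriving on a plateau would have to come from too far away. In Section 3 we prove that the absence of plateaus is equivalent to \eqref{hypo}, for any rate bounded above and below, and we deduce the main result. The counterexample is constructed in Section 4.

\section{Existence and strict decay of the stationary state}

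The rate $K$ is a Borel function. We use the following assumptions.
\begin{enumerate}[{\bf (H1)}]
\item $0<K_{\min}\le K(x,v)\le K_{\max}$.
\item One of the following holds for all large $|x|$ and all $|x'-x|\le|x|/2$:
\begin{enumerate}[(a)]
\item $|K(x,v)-K(x',v)|\le C|x-x'|/|x|$ for all $v\in V$;
\item $K(x,v)=1+\chi\psi(v\cdot p(x))$, where $0<\chi<1$, $\psi$ is a response function, $1/C\le|p(x)|\le C$ and $|p(x)-p(x')|\le C|x-x'|/|x|$.
\end{enumerate}
\item There are $c>0$ and a Lipschitz function $\Psi_0(x)\ge|x|$ such that $b\cdot\nabla\Psi_0\le-c$ almost everywhere outside a ball.
\end{enumerate}
For instance, (H3) holds if $x\cdot b(x)\le-c|x|$ for large $|x|$. For the rate \eqref{example}, the symmetry of $V$ gives
\begin{equation}\label{b-signal}
 b=-\beta(|\nabla U|)\frac{\nabla U}{|\nabla U|}\,,\qquad
 \beta(s)=\int_V\frac{\chi\,v_1\psi(sv_1)}{1-\chi^2\psi(sv_1)^2}\,dv\,,
\end{equation}
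and $\beta$ is positive and nondecreasing on $(0,\infty)$. A confining signal satisfies $U(x)\ge c|x|-C$, as one sees by following its gradient flow. Hence (H3) holds with $\Psi_0=C(U+C)$. If also $D^2U=O(1/|x|)$, then (H2b) holds.

Some arguments need only a weaker form of (H2):
\begin{equation}\label{slow}
 \lim_{|x|\to\infty}\int_V\sup_{|z|\le M}|K(x+z,v)-K(x,v)|\,dv=0\qquad\text{for every }M\,.
\end{equation}
Since $m\psi(m)$ is locally Lipschitz and $\psi$ is bounded, we have
\begin{equation}\label{psi}
 |\psi(m)-\psi(m')|\le C\,\frac{|m-m'|}{|m|}\qquad\text{for $m\neq0$ and $m'$ in a bounded set.}
\end{equation}
By dominated convergence, (H2) therefore implies \eqref{slow}. For the same reason \eqref{slow} holds for \eqref{example} whenever $U$ is confining and $D^2U\to0$.

We write $\rho=\int_Vg\,dv$ and identify densities with measures. We say that $g$ \emph{has no plateau} if there is $L$ such that
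\begin{equation}\label{NP}
 \max_{|x'-x|\le L}\rho\big(B(x',1)\big)\ge2\,\rho\big(B(x,1)\big)\qquad\text{for all large }|x|\,.
\end{equation}
By iteration, the factor $2$ becomes $2^n$ when $L$ is replaced by $nL$.

\begin{theorem}\label{thm:steady}
Under {\rm(H1)}, \eqref{slow} and {\rm(H3)}, equation \eqref{kinetic} has a unique stationary probability density $g$. It is positive, and $\int e^{\kappa|x|}\rho\,dx<\infty$ for some $\kappa>0$. If {\rm(H2)} holds as well, then $g$ has no plateau.
\end{theorem}

\begin{proof}
Steps 1 and 2 construct $g$ by Harris's theorem, as in \cite{EY}, but at the level of the tumbling positions. Step 3 couples two runs. Steps 4 and 5 exclude plateaus.

\medskip
\paragraph{\bf Step 1. The chain of tumbling positions.}
A \emph{run} from $y$ is defined as follows. Draw $v$ uniformly in $V$ and, independently, $\tau$ exponential with mean one. Define the duration $s$ and the displacement $\xi$ by
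\[
 \int_0^sK(y+tv,v)\,dt=\tau\,,\qquad \xi=sv\,.
\]
Then $|\xi|\le\tau/K_{\min}$, and $(v,s)$ has the density
\begin{equation}\label{density}
 K(y+sv,v)\exp\Big(-\int_0^sK(y+tv,v)\,dt\Big)\,.
\end{equation}
Let $P(y,\cdot)$ be the law of $y+\xi$, let $(Y_n)$ be the Markov chain with kernel $P$, and set $\xi_n=Y_{n+1}-Y_n$. By \eqref{density}, $P(y,\cdot)$ is absolutely continuous, and for every $M$
\begin{equation}\label{minor}
 P(y,dx)\ge c_M\,\one_{|x-y|\le M}\,dx\,,
\end{equation}
where $c_M>0$ depends only on $M$, $V$, $K_{\min}$ and $K_{\max}$.

Integration along characteristics shows that the stationary probability densities $g$ correspond bijectively to the invariant probability densities $a$ of $P$. Up to normalization, the correspondence is
\[
 a(x)=\int_VKg\,dv\,,\qquad g(x,v)=\int_0^\infty a(x-sv)\exp\Big(-\int_0^sK(x-tv,v)\,dt\Big)ds\,.
\]
In particular $a/\rho$ lies between two positive constants, so we may replace $\rho$ by $a$ in the definition of a plateau. By \eqref{minor}, $a$ is locally bounded below and $g$ is positive. Also by \eqref{minor}, the function $\bar a(x)=a(B(x,1))$ satisfies
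\begin{equation}\label{harnack}
 \bar a(x')\le e^{H(1+|x-x'|)}\,\bar a(x)\,,
\end{equation}
where $H\ge1$ depends only on $V$, $K_{\min}$ and $K_{\max}$. This step has used only (H1).

\medskip
\paragraph{\bf Step 2. Existence.}
We have $\E_y\xi=\int_Vv\int_0^\infty\exp(-\int_0^sK(y+tv,v)\,dt)\,ds\,dv$. Hence \eqref{slow} gives
\begin{equation}\label{mean}
 \lim_{|x|\to\infty}\ \sup_{|y-x|\le M}\big(|\E_y\xi-b(x)|+|b(y)-b(x)|\big)=0\qquad\text{for every }M\,.
\end{equation}
Let $\zeta_\ell$ be a standard mollifier supported in $B(0,\ell)$, and put $\Psi=\Psi_0*\zeta_\ell+\ell$. Then $|D^2\Psi|\le C/\ell$. Taylor's formula, \eqref{mean} and (H3) give $P\Psi-\Psi\le-c+C/\ell+o(1)$ at infinity. Fixing $\ell$ large, we find $c_1>0$ and $\Lambda\ge1$ such that $\Psi$ is $\Lambda$-Lipschitz and
\begin{equation}\label{drift}
 |x|\le\Psi(x)\le\Lambda(1+|x|)\,,\qquad P\Psi-\Psi\le-c_1\quad\text{outside a ball.}
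\end{equation}
For small $\kappa>0$, the function $W=e^{\kappa\Psi}$ satisfies $PW\le(1-\kappa c_1/2)W+C$.

Harris's theorem \cite{HM} states the following. Suppose that $PW\le\gamma W+C$ with $\gamma<1$, and that on each sublevel set of $W$ the measures $P(y,\cdot)$ dominate a common nonzero measure. Then $P$ has a unique invariant probability measure, and $W$ is integrable for it. In view of \eqref{minor} and Step 1, this proves the first part of the theorem, and $\int e^{\kappa\Psi}a\,dx<\infty$.

\medskip
\paragraph{\bf Step 3. Coupling of two runs.}
From now on we assume (H2). Controlling a chain by one-step couplings is a classical idea, see \cite{Oll}. Our coupling does not contract distances, but it expands them slowly.

\begin{lemma}\label{lem:coupling}
There are $c_0,C_0>0$ with the following property. Let $r$ be large, $|y|\ge r$ and $\delta=|y-y'|\le c_0r$. Then the runs from $y$ and $y'$ can be coupled, measurably in $(y,y')$, so that
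\begin{equation}\label{coupling}
 |\xi-\xi'|\le C_0\frac{\delta}{r}(1+|\xi|)\qquad\text{almost surely on }\{|\xi|\le c_0r\}\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
The constants $C$ and $C_0$ will not depend on the small number $c_0$. Let $\Pi$ be the projection onto the closed ball of centre $y$ and radius $3c_0r$. For given $(v,\tau)$, the runs for the rates $K(x,v)$ and $K(\Pi x,v)$ coincide if one of them stays in this ball. If $C_0c_0\le1/2$ and $c_0r\ge1$, then \eqref{coupling} keeps both coupled runs in the ball when $|\xi|\le c_0r$. It is therefore enough to treat the rate $K(\Pi x,v)$. For this rate the Lipschitz bounds in (H2) hold on all of $\R^d$, with constant $C/r$.

If two rates bounded below by $K_{\min}$ differ by at most $C\delta/r$ at all times, then the durations obtained from the same $\tau$ satisfy
\begin{equation}\label{same-tau}
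 |s-s'|\le C(\delta/r)\,s\,.
\end{equation}
Using the same $(v,\tau)$ for both runs settles case (a). By \eqref{psi} it also settles case (b) when $d=1$.

Consider case (b) with $d\ge2$. Put $e=p(y)/|p(y)|$ and write
\[
 v=|v|\,n(\theta)\,,\qquad n(\theta)=e\cos\theta+e^\perp\sin\theta\,,\qquad\theta\in[0,\pi]\,,
\]
where $e^\perp$ is a unit vector orthogonal to $e$. The variables $|v|$, $e^\perp$ and $\theta$ are independent. We use the same $|v|$ and $e^\perp$ for both runs, and condition on them. The rate at time $t$ along the run from $y$ is
\[
 k(t,\theta)=1+\chi\psi\big(|v|\,\alpha(t,\theta)\big)\,,\qquad\alpha(t,\theta)=n(\theta)\cdot p\big(\Pi(y+tv)\big)\,.
\]
Define $k'$ and $\alpha'$ by replacing $y+tv$ with $y'+tv$. If $|t-t'|\le\delta$, both $\alpha(t',\theta)$ and $\alpha'(t',\theta)$ are within $C\delta/r$ of $\alpha(t,\theta)$.

Since $\Pi(y+tv)=y+\min\{t|v|,3c_0r\}\,n(\theta)$, the function $\alpha-|p(y)|\cos\theta$ and its Lipschitz constant in $\theta$ are $O(c_0)$. For small $c_0$ it follows that $\partial_\theta\alpha\le-1/C$ in the \emph{zone} $\{|\cos\theta|\le1/2\}$, and that $|\alpha|\ge1/C$ outside the \emph{inner zone} $\{|\cos\theta|\le1/4\}$.

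Let $\tilde k=k'$ in the inner zone and $\tilde k=k$ elsewhere. By \eqref{psi}, $|\tilde k-k'|\le C\delta/r$. It suffices to couple a run $(\theta,s)$ with rate $k$ and a run $(\tilde\theta,\tilde s)$ with rate $\tilde k$ so that
\begin{equation}\label{goal}
 |\theta-\tilde\theta|+|s-\tilde s|\le C\delta/r\,.
\end{equation}
Indeed, we then pass from $\tilde k$ to $k'$ by \eqref{same-tau}, keeping the angle $\tilde\theta$, and obtain $|\xi-\xi'|\le C(\delta/r)|v|(1+s)$.

Outside the zone we take the two runs equal. In the zone we use the Knothe--Rosenblatt coupling \cite[Chapter 1]{Vil}, with the duration as first coordinate. Parametrize the zone by the conditional distribution function $u\in[0,1]$ of $\theta$. This change of variable is bi-Lipschitz, $u$ is uniform, and the inner zone becomes an interval $I=[2\nu,1-2\nu]$ with $\nu=\nu(d)>0$. The rate $k$ is nonincreasing in $u$. There is $\eps=C\delta/r\le\nu$ such that, for $|t-t'|\le\delta$,
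\begin{equation}\label{sandwich}
 \begin{aligned}
 &k(t,u+\eps)\le\tilde k(t',u)\le k(t,u-\eps)&&\text{if }u\in I\,,\\
 &|\tilde k(t',u)-k(t,u)|\le C\eps&&\text{if }u\notin I\,.
 \end{aligned}
\end{equation}

Let $S(t,u)=\exp(-\int_0^tk(t',u)\,dt')$, and define $\tilde S$ likewise. The function $S$ is nondecreasing in $u$. We have $\tilde S=S$ outside $I$, and $S(t,u-\eps)\le\tilde S(t,u)\le S(t,u+\eps)$ on $I$. With $S^*(t,u)=S(t,\min\{u+\eps,1-\nu\})$, this gives
\begin{equation}\label{survival}
 \int_0^u|\tilde S-S|(t,w)\,dw\le2\eps S^*(t,u)\,,\qquad S^*(t,u)\le\frac1\nu\int_0^1S(t,w)\,dw\,.
\end{equation}
Thus the ratio of the survival functions $\int_0^1\tilde S\,dw$ and $\int_0^1S\,dw$ is $1+O(\eps)$, uniformly in $t$. Their logarithmic derivatives are at most $-K_{\min}$. The monotone coupling of the durations therefore satisfies $|s-\tilde s|\le C\eps$, which is at most $\delta$ for large $r$.

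Given the durations, the distribution functions of the angles are $F/F(1)$ and $\tilde F/\tilde F(1)$, where
\[
 F(u)=\int_0^u(kS)(s,w)\,dw\,,\qquad\tilde F(u)=\int_0^u(\tilde k\tilde S)(\tilde s,w)\,dw\,.
\]
We have $\tilde S(\tilde s,w)=(1+O(\eps))\tilde S(s,w)$. By \eqref{sandwich} and monotonicity, $\int_I|\tilde k(\tilde s,w)-k(s,w)|\,dw\le C\eps$. Combining these facts with \eqref{survival} and the second line of \eqref{sandwich}, we get
\[
 |\tilde F(u)-F(u)|\le C\eps\big(F(u)+S^*(s,u)\big)\,.
\]
In particular $\tilde F(1)=(1+O(\eps))F(1)$. For $u\le1-2\eps$, the two distribution functions thus differ at $u$ by at most $C\eps S(s,u+\eps)/F(1)$. On $[u+2\eps,1]$ both of their densities are at least $S(s,u+\eps)/(CF(1))$. Consequently, for a large constant $C'$, the value of each distribution function at $u+C'\eps$ is at least the value of the other at $u$. (This is trivial if $u+C'\eps\ge1$.) The monotone coupling of the angles then satisfies $|u-\tilde u|\le C'\eps$, which proves \eqref{goal}. All these constructions are measurable in $(y,y')$.
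\end{proof}

\paragraph{\bf Step 4. Trajectories that end on a plateau.}
We claim that there are $D,\eta>0$ such that, for all large $R$,
\begin{equation}\label{expansion}
 a\big(B(x_0,\ell+D)\big)\ge(1+\eta)\,a\big(B(x_0,\ell)\big)\qquad\text{if }|x_0|=2R\,,\quad1\le\ell\le R\,.
\end{equation}
This implies the theorem. Indeed, for fixed $n$ and large $|x_0|$, the ball $B(x_0,1+nD)$ has mass at least $(1+\eta)^n\bar a(x_0)$ and is covered by $C(1+nD)^d$ unit balls. Taking $n$ large gives \eqref{NP}.

We shall choose $M\ge1$ and $\eps\in(0,1/4)$ first, then $L\ge1$, then $D$ and $\eta\le1$, and finally $R$ large. The constants $C$, $C_1$, $C_2$ depend on none of these. Suppose that \eqref{expansion} fails, so that the balls $A=B(x_0,\ell)$ and $A'=B(x_0,\ell+D)$ satisfy
\begin{equation}\label{folner}
 a(A'\setminus A)\le\eta\,a(A)\,.
\end{equation}
By \eqref{harnack}, $a(A)\ge e^{-3HR}$ for large $R$. Terms of order $Re^{-4HR}$ are thus negligible compared with $a(A)$.

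Let $N=\lceil MR\rceil$ and $r=R/(8\Lambda)$. Let $\Sigma$ be the sum of $1+|\xi_n|$ over $N$ consecutive runs. Since $|\xi|\le\tau/K_{\min}$, we have $\E e^{K_{\min}\Sigma/2}\le C^N$. Hence, for a suitable $C_1$ and any initial law,
\begin{equation}\label{length}
 \PP(\Sigma>C_1MR)\le\E\big[\Sigma\,\one_{\Sigma>C_1MR}\big]\le e^{-4HR}\,.
\end{equation}

To select the paths along which Lemma \ref{lem:coupling} applies, we use the cutoff
\[
 \Theta(y_0,\dots,y_j)=\min\bigg\{1\,,\ \min_{0\le i\le j}\Big(\frac{|y_i|}{r}-1\Big)_+\,,\ \min_{0\le i<j}\Big(2-\frac{2|y_{i+1}-y_i|}{c_0r}\Big)_+\bigg\}\,.
\]
It is $(C/R)$-Lipschitz for the uniform distance between paths. For $0\le j\le N$ set
\begin{align*}
 h_j(y)&=\E_y\big[\Theta(Y_0,\dots,Y_j)\,\one_A(Y_j)\big]\,,\\
 e_j(y)&=\PP_y(Y_j\in A'\setminus A)+\frac{CD}{R}\,\PP_y(Y_j\in A')+e^{-4HR}\,.
\end{align*}

\begin{lemma}\label{lem:flat}
Let $D=L\exp(8\Lambda C_0C_1M)$ and let $R$ be large. Then
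\[
 h_j(y)\le h_j(y')+e_j(y')\qquad\text{whenever }|y-y'|\le L\,,\quad0\le j\le N\,.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Start two chains $Y$ and $Y'$ at $y$ and $y'$. Couple their runs by Lemma \ref{lem:coupling} when $|Y_n|\ge r$ and $|Y_n-Y_n'|\le c_0r$, and independently otherwise. Let $\Sigma$ refer to the first $N$ runs of $Y$. On the event where $\Theta(Y_0,\dots,Y_j)>0$ and $\Sigma\le C_1MR$, induction gives
\[
 |Y_n-Y_n'|\le L\prod_{i<n}\Big(1+\frac{C_0}{r}(1+|\xi_i|)\Big)\le D\le c_0r\qquad\text{for }n\le j\,.
\]
On $\{\Sigma\le C_1MR\}$ we therefore have
\[
 \Theta(Y_0,\dots,Y_j)\one_A(Y_j)\le\big(\Theta(Y_0',\dots,Y_j')+CD/R\big)\one_{A'}(Y_j')\,.
\]
Take expectations and use \eqref{length}.
\end{proof}

From now on $(Y_n)_{n\in\Z}$ is stationary. Let $\QQ=\PP(\,\cdot\mid Y_0\in A)$ and $\Theta_j=\Theta(Y_{-j},\dots,Y_0)$. By stationarity and the Markov property, for any function $G$ such that $G(Y_0,Y_1)$ is integrable,
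\begin{equation}\label{shift}
 a(A)\,\E_\QQ\big[\Theta_j\,G(Y_{-j-1},Y_{-j})\big]=\E\big[G(Y_0,Y_1)\,h_j(Y_1)\big]\,.
\end{equation}
We show that, for given $M$ and $\eps$, we can choose $L$ and $\eta$ so that for large $R$
\begin{align}
 \E_\QQ\sum_{j=0}^{N-1}\Theta_j\,|\xi_{-j-1}|\,\one_{|\xi_{-j-1}|>L}&\le\eps R\,,\label{long}\\
 \E_\QQ\sum_{j=0}^{N-1}\Theta_j\Big(\Psi(Y_{-j})-\Psi(Y_{-j-1})+\frac{c_1}2\Big)&\le\eps R\,.\label{inward}
\end{align}
In words, the conditioning neither creates long runs nor destroys the inward drift.

For \eqref{long} we shorten the long runs. If $|\xi|>L$, then $s>L$, and the density \eqref{density} at $(v,s)$ is at most $Ce^{-K_{\min}L}$ times its value at $(v,s-L)$. The two end points are at distance at most $L$. Lemma \ref{lem:flat} thus gives
\[
 \E\big[|\xi_0|\one_{|\xi_0|>L}\,h_j(Y_1)\big]\le Ce^{-K_{\min}L}\,\E\big[(L+|\xi_0|)(h_j+e_j)(Y_1)\big]\,.
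\]
For large $R$ we have $(h_j+e_j)(y)\le2\PP_y(Y_j\in A')+e^{-4HR}$. Sum over $j$, and let $\Sigma$ refer to the $N$ runs before time $0$. By \eqref{shift}, \eqref{length} and $a(A')\le2a(A)$, the left hand side of \eqref{long} is at most
\begin{equation}\label{long2}
 \frac{CLe^{-K_{\min}L}}{a(A)}\Big(\E\big[\Sigma\,\one_{A'}(Y_0)\big]+Ne^{-4HR}\Big)\le CMLe^{-K_{\min}L}R\,.
\end{equation}

For \eqref{inward}, let $G=\Psi(Y_1)-\Psi(Y_0)+c_1/2$, so that $|G|\le C(1+|\xi_0|)$. The runs longer than $L$ are controlled by \eqref{long2}. If $L$ and $R$ are large, \eqref{drift} gives $\E_y[G\one_{|\xi_0|\le L}]\le0$ for $|y|\ge r$. Since $h_j$ vanishes on $B(0,r)$, we deduce from Lemma \ref{lem:flat} and \eqref{folner} that, for large $R$,
\begin{align*}
 \E\big[G\one_{|\xi_0|\le L}\,h_j(Y_1)\big]&\le\E\big[G\one_{|\xi_0|\le L}\,\big(h_j(Y_1)-h_j(Y_0)\big)\big]\\
 &\le CL\,\E\big[e_j(Y_0)+e_j(Y_1)\big]\le CL\eta\,a(A)\,.
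\end{align*}
The left hand side of \eqref{inward} is therefore at most $CML(e^{-K_{\min}L}+\eta)R$. Choosing $L$ large and then $\eta$ small proves \eqref{long} and \eqref{inward}.

\medskip
\paragraph{\bf Step 5. Conclusion.}
Let $\Psi^*=\max_{0\le j\le N}\Psi(Y_{-j})$. Since $\int e^{\kappa\Psi}a\,dx<\infty$, there is $C_2$ such that, for large $R$,
\begin{equation}\label{far}
 \E_\QQ\big[\Psi^*\one_{\Psi^*>C_2R}\big]\le\frac{N+1}{a(A)}\int_{\Psi>C_2R}\Psi\,a\,dx\le1\,.
\end{equation}
Let $Z$ be uniform on $(0,1)$ and independent of the chain. Let $J$ be the first $j<N$ with $\Theta_j\le Z$, and let $J=N$ if there is none. The sequence $\Theta_j$ is nonincreasing, so $\QQ(J>j\mid Y)=\Theta_j$ for $j<N$. Under $\QQ$ we have $\Psi(Y_0)\ge|Y_0|\ge R$, so $\Theta_0=1$ and $J\ge1$. The sum in \eqref{inward} can thus be replaced by a telescoping sum over $j<J$, and we obtain
\begin{equation}\label{telescope}
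 \frac34R+\frac{c_1}2\,\E_\QQ J\le\E_\QQ\Psi(Y_{-J})\,.
\end{equation}
The right hand side is at most $C_2R+1$ by \eqref{far}. Hence $\QQ(J=N)\le2C_2/(c_1M)$.

If $J<N$, then $\Theta_J<\Theta_{J-1}$, so that $|Y_{-J}|<2r$ or $|\xi_{-J}|>c_0r/2$. In the first case $\Psi(Y_{-J})\le\Lambda+R/4\le R/2$. By \eqref{long}, the second case has $\QQ$-probability at most $16\Lambda\eps/c_0$. Using \eqref{far} again, we find
\[
 \E_\QQ\Psi(Y_{-J})\le\frac R2+C_2\Big(\frac{2C_2}{c_1M}+\frac{16\Lambda\eps}{c_0}\Big)R+1\,.
\]
Choose $M$ and $\eps$ so that the middle term is at most $R/8$. For large $R$ this contradicts \eqref{telescope}. Hence \eqref{expansion} holds, and the proof is complete.
\end{proof}

\section{Convergence to equilibrium in $L^2(1/g)$}

Until the statement of Theorem \ref{thm:main}, our standing assumptions are only (H1) and the existence of a stationary probability density $g$. Step 1 above remains valid.

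Let $\sS_t$ be the transition semigroup of the velocity jump process, and let $\pi=g\,dv\,dx$. We also write $\pi$ for the projection onto the constants in $L^2(\pi)$. Each $\sS_t$ is a contraction of $L^2(\pi)$, and $f(t)/g=\sS_t^*(f_I/g)$. Thus \eqref{hypo} means that
\[
 \|\sS_t-\pi\|_{L^2(\pi)\to L^2(\pi)}\le Ce^{-\lambda t}\,.
\]
By the semigroup property, this holds as soon as the norm is less than one for some $t$.

We first need the analogue of \eqref{minor} in continuous time. Bounds of this type are also used in \cite{EY}.

\begin{lemma}\label{lem:minor}
For every $M$ there are $T,c>0$ such that, for all $(x,v)$,
\[
 \sS_T\big((x,v),dx'\,dv'\big)\ge c\,\one_{|x'-x|\le M}\,dx'\,dv'\,.
\]
\end{lemma}

\begin{proof}
Take $T=2M+6$. Consider the paths with exactly three tumbles, at times $t_1<t_2<t_3$ with $t_1<1$ and $t_3>T-1$. The joint density of these times and of the new velocities $v_1,v_2,v_3$ is at least $K_{\min}^3e^{-K_{\max}T}$. Fix $t_1,t_3,v_1,v_3$, and put $S=t_3-t_1$ and $s=t_2-t_1$. The final velocity is $v_3$, and the final position is
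\[
 x+t_1v+(T-t_3)v_3+z\,,\qquad z=sv_1+(S-s)v_2\,.
\]
Since $S/2\ge M+2$, it suffices to show that the image of $ds\,dv_2$ under $z$ dominates a fixed multiple of Lebesgue measure on $B(0,S/2)$.

If $V$ is the ball, then for each $s<S/4$ the point $z$ is uniform on $B(sv_1,S-s)\supset B(0,S/2)$. If $V$ is the sphere, then $(s,v_2)\mapsto z$ is a Lipschitz map on the $d$-dimensional manifold $(0,S)\times V$. Its image contains $B(0,S)$, because $|z-sv_1|-(S-s)$ changes sign on $(0,S)$ when $|z|<S$. The claim follows, since a Lipschitz map increases $d$-dimensional measure by at most a constant factor.
\end{proof}

The next lemma replaces the modified entropy used in \cite{CRS}. It starts from the usual identity for the loss of variance in one step of a Markov chain, see \cite{Fill}.

\begin{lemma}\label{lem:gap}
If $g$ has no plateau, then $\|\sS_T-\pi\|<1$ in $L^2(\pi)$ for some $T$, and $\|P-a\|<1$ in $L^2(a)$.
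\end{lemma}

\begin{proof}
Let $(\sM,\mu)$ stand for $(\sS_T,\pi)$ or for $(P,a)$. For $j\in\Z^d$, let $E_j$ be the set of states with position in $j+[0,1)^d$, and let $m_j=\mu(E_j)$. By \eqref{minor} and \eqref{harnack}, $m_j$ is comparable to $\bar a(j)$. Iterating \eqref{NP} gives a gain that is exponential in the distance. Hence there are an integer $L_1$, a finite set $F\subset\Z^d$ and a map $\sigma$ with values in $\Z^d$ such that
\[
 |\sigma(j)-j|_\infty\le L_1\,,\qquad m_{\sigma(j)}\ge4(2L_1+1)^dm_j\qquad\text{for }j\notin F\,.
\]
Put $\sigma(j)=0$ for $j\in F$. Then $\sigma(j)-j$ is bounded on $\Z^d$. By Lemma \ref{lem:minor}, for a suitable $T$, or by \eqref{minor}, there is $c>0$ such that for all $z\in E_j$ the measure $\sM(z,\cdot)$ dominates $c$ times the uniform probability on $E_j$, and also $c$ times that on $E_{\sigma(j)}$.

Let $\varphi$ be bounded with $\int\varphi\,d\mu=0$, and let $\varphi_j$ be its uniform average on $E_j$. By invariance,
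\[
 \mathcal D:=\|\varphi\|^2-\|\sM\varphi\|^2=\iint|\varphi(z')-\sM\varphi(z)|^2\,\sM(z,dz')\,\mu(dz)\,.
\]
The two lower bounds on $\sM$ and Jensen's inequality give
\begin{equation}\label{dissip}
 \sum_j\int_{E_j}|\sM\varphi-\varphi_j|^2d\mu\le\frac{\mathcal D}c\,,\qquad\sum_j\int_{E_j}|\sM\varphi-\varphi_{\sigma(j)}|^2d\mu\le\frac{\mathcal D}c\,.
\end{equation}
Put $u_j=\varphi_j-\varphi_0$ and $|u|_m^2=\sum_jm_ju_j^2$. By \eqref{dissip}, $|u-u\circ\sigma|_m^2\le4\mathcal D/c$. Moreover $u\circ\sigma$ vanishes on $F$, and each point has at most $(2L_1+1)^d$ preimages outside $F$. Therefore $|u\circ\sigma|_m\le|u|_m/2$, and $|u|_m^2\le16\mathcal D/c$. Since $\sM\varphi$ has mean zero,
\[
 \|\sM\varphi\|^2\le\|\sM\varphi-\varphi_0\|^2\le\frac{2\mathcal D}c+2|u|_m^2\le\frac{34}c\big(\|\varphi\|^2-\|\sM\varphi\|^2\big)\,.
\]
The lemma follows by density.
\end{proof}

\begin{proposition}\label{prop:criterion}
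Estimate \eqref{hypo} holds if and only if $g$ has no plateau. If it holds, then
\begin{equation}\label{growth}
 \rho\big(B(x,1+t)\big)\ge\frac{e^{2\lambda t}}{4C^2}\,\rho\big(B(x,1)\big)\qquad\text{whenever }\rho\big(B(x,1+t)\big)\le\frac12\,.
\end{equation}
\end{proposition}

\begin{proof}
One implication is Lemma \ref{lem:gap}. Conversely, assume \eqref{hypo}, and let $A=B(x,1)$ and $A'=B(x,1+t)$. Speeds are at most one, so
\[
 \rho(A)=\int\one_A\,\sS_t\one_{A'}\,d\pi\le\rho(A)\rho(A')+Ce^{-\lambda t}\sqrt{\rho(A)\rho(A')}\,.
\]
This gives \eqref{growth}. Fixing $t$ large and covering $A'$ by $O(t^d)$ unit balls, we obtain \eqref{NP}.
\end{proof}

It remains to prove that (H3) is necessary. We use the following law of large numbers, which is also needed in Section 4.

\begin{lemma}\label{lem:lln}
Assume \eqref{slow}. There is $C$ such that, for every $n\ge1$ and all $|x|$ large enough depending on $n$,
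\[
 \inf_{y\in B(x,1)}\PP_y\big(|Y_n-x-nb(x)|\le C\sqrt n\big)\ge\frac34\,,\qquad\bar a\big(x+nb(x)\big)\ge e^{-C\sqrt n}\,\bar a(x)\,.
\]
\end{lemma}

\begin{proof}
Put $\tilde b(y)=\E_y\xi$, a bounded function. The martingale $Y_n-Y_0-\sum_{i<n}\tilde b(Y_i)$ has second moment at most $Cn$. The runs are uniformly tight, so \eqref{mean} gives $\E_y|\tilde b(Y_i)-b(x)|\to0$ as $|x|\to\infty$, for each $i$ and uniformly in $y\in B(x,1)$. The first bound follows from Markov's inequality. By invariance it implies $a(B(x+nb(x),C\sqrt n))\ge\frac34\bar a(x)$. The second bound then follows from \eqref{harnack}, with a larger $C$.
\end{proof}

\begin{lemma}\label{lem:necessary}
Assume \eqref{slow}. Then \eqref{hypo} implies {\rm(H3)}.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:criterion} and Lemma \ref{lem:gap}, $\|P-a\|<1$ in $L^2(a)$. Choose a ball $B$ and $\gamma>0$ with $\|P-a\|+a(B^c)<e^{-\gamma}$. Then $\|\one_{B^c}P\one_{B^c}\|<e^{-\gamma}$. Let $T_B$ be the first $n\ge0$ with $Y_n\in B$. Since $\PP_y(T_B>n)=(\one_{B^c}P)^n\one_{B^c}(y)$, the function $u(y)=\E_ye^{\gamma T_B}\ge1$ belongs to $L^2(a)$. In particular it is locally integrable.

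Put $F(x)=\log\int_{B(x,1)}u\,dy$, which is continuous and bounded below. For $y\notin B$, \eqref{minor} gives $u(y)=e^\gamma Pu(y)\ge c\int_{B(y,3)}u$. Consequently
\[
 u\ge ce^F\quad\text{on }B^c\,,\qquad|F(x)-F(x')|\le C(1+|x-x'|)\quad\text{on }\R^d\,.
\]
For fixed $n$, we have $\PP_y(T_B\le n)\to0$ as $|y|\to\infty$. We apply Lemma \ref{lem:lln} in the inequality $u(y)\ge e^{\gamma n}\E_y[u(Y_n)\one_{T_B>n}]$ and integrate over $y\in B(x,1)$. This gives
\begin{equation}\label{descent}
 F\big(x+nb(x)\big)\le F(x)-\gamma n+C\sqrt n\qquad\text{for large }|x|\,,
\end{equation}
with $C$ independent of $n$.

Let $F_\ell=F*\zeta_\ell$ with $\ell=n^2$. Then $|\nabla F_\ell|\le C$ and $|D^2F_\ell|\le C/\ell$. By \eqref{mean}, $F_\ell$ also satisfies \eqref{descent}, with a larger $C$ independent of $n$. Fix $n$ large. Taylor's formula gives $b\cdot\nabla F_\ell\le-\gamma/2$ outside a ball. Outside a ball, each step $x\mapsto x+nb(x)$ has bounded length and lowers $F_\ell$ by at least one. Since $F_\ell$ is bounded below, it follows that $F_\ell(x)\ge c|x|-C$. Hence (H3) holds with $\Psi_0=C(F_\ell+C)$.
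\end{proof}

Theorem \ref{thm:steady}, Proposition \ref{prop:criterion} and Lemma \ref{lem:necessary} together prove the main result.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and assume {\rm(H1)} and {\rm(H2)}. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The vector field $b$ defined by \eqref{def-b} satisfies {\rm(H3)}.
\item Equation \eqref{kinetic} has a stationary probability density $g$, and there are $C,\lambda>0$ such that for all $f_I\in L^2(1/g)$ and $t\ge0$
\[
 \|f(t)-f_\infty\|_{L^2(1/g)}\le Ce^{-\lambda t}\,\|f_I-f_\infty\|_{L^2(1/g)}\,.
\]
\end{enumerate}
In particular, {\rm(ii)} holds for the rate \eqref{example} with any $\chi\in(0,1)$, any response function, and any confining signal such that $D^2U(x)=O(1/|x|)$.
\end{theorem}

\begin{remark}
Let $d=1$ and $K(x,v)=K_\pm(v)$ for $\pm x>0$. Then {\rm(H2a)} is automatic, and {\rm(H3)} reads $\int_Vv/K_+\,dv<0<\int_Vv/K_-\,dv$. After rescaling $V$, we recover the convergence theorem of \cite{CRS} without its symmetry and continuity assumptions, and we see that its drift condition is necessary.
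\end{remark}

\section{Optimality of the threshold}

\begin{theorem}\label{thm:counter}
Let $d\ge2$, let $\chi\in(0,1)$, and let $\psi$ be a response function. Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a confining signal $U\in C^\infty(\R^d)$ with
\[
 |D^2U(x)|\le C\,\frac{\omega(|x|)}{|x|}\,,\qquad\lim_{|x|\to\infty}D^2U(x)=0\,,
\]
for which \eqref{kinetic}, \eqref{example} has a unique stationary probability density, with a finite exponential moment, but \eqref{hypo} fails. In fact
\[
 \|\sS_t-\pi\|_{L^2(\pi)\to L^2(\pi)}=1\qquad\text{for all }t\ge0\,.
\]
\end{theorem}

When $V$ is a ball and $\psi$ is, for instance, $\sign$ or $\tanh$, this signal is covered by \cite{EY}. Solutions then converge exponentially fast in a weighted $L^1$ norm.

The signal has gradient lines which pass relatively close to the origin and then lead far away from it. Each of them runs along a sharp ridge of $U$. Cells reach such a line at little cost, follow it, and fall off the ridge. In this way they fill a large region with an almost constant density.

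\subsection*{Construction of the signal}

We may assume $\omega(s)\le1+\sqrt s$. Write $x=(x_1,x_\perp)$ and $z=3e_1$. The number $\eta\in(0,1/10)$ will be fixed below. Let $\vartheta$ be a smooth function equal to $\pi$ on $[0,3-2\eta]$ and to $0$ on $[3-\eta,\infty)$. Let $\mathcal R_\theta$ be the rotation by the angle $\theta$ in the first two coordinates, and set
\[
 U_0(x)=\big|z+\mathcal R_{\vartheta(|x-z|)}(x-z)\big|\,.
\]
The map inside the norm is a diffeomorphism of $\R^d$ that fixes the origin. Hence $U_0$ is smooth and has no critical point on $\R^d\setminus\{0\}$. It equals $|x|$ outside $B(z,3-\eta)$ and $|x-6e_1|$ in $B(z,3-2\eta)$.

Let $\phi$ be a smooth cutoff, radial about $z$, equal to $1$ on $B(z,1/2)$ and supported in $B(z,1)$. For $0<w\le1$ put
\[
 U_w(x)=U_0(x)-\sigma\,\phi(x)\sqrt{|x_\perp|^2+w^2}\,.
\]
We fix $\sigma\in(0,1]$, independently of $w$ and $\eta$, so that the gradient of the last term has norm at most $1/2$. On $B(z,3-\eta)$, the function $|\nabla U_w|$ is then bounded above and below uniformly in $w$, and $|D^2U_w|\le C_\eta/w$.

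For $i\ge1$ let $R_i=(10/\eta)^i$ and $w_i=1/\omega(\eta R_i)$, so that $w_i\to0$. The balls $B(R_iz,(3-\eta)R_i)$ lie in the disjoint shells $\{\eta R_i<|x|<6R_i\}$. Define
\[
 U(x)=R_i\,U_{w_i}(x/R_i)\qquad\text{on }B\big(R_iz,(3-\eta)R_i\big)\,.
\]
Elsewhere let $U(x)=|x|$, smoothed inside the unit ball. This is a smooth confining signal with the stated Hessian bounds. It satisfies (H1), \eqref{slow} and (H3), so Theorem \ref{thm:steady} provides the stationary state and its exponential moment.

We now fix $\eta$. Write $R=R_i$ and $w=w_i$. There is $\varrho\in(0,1/2)$, independent of $\eta$ and $i$, such that
\[
 \bigg|\nabla U(x)+e_1+\frac{\sigma x_\perp}{\sqrt{|x_\perp|^2+w^2R^2}}\bigg|\le\frac\sigma{20}\qquad\text{on }B(Rz,\varrho R)\,.
\]
At a point $x$ of this ball, consider the vectors
\begin{equation}\label{vectors}
 q=-e_1\,,\qquad\text{and, if }|x_\perp|\ge wR\,,\quad q=\frac\sigma4e_1-\frac{x_\perp}{|x_\perp|}\,.
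\end{equation}
Both satisfy $|q|\le2$ and $q\cdot\nabla U(x)\ge\sigma/4$. Since $1/2\le|\nabla U(x)|\le3/2$, \eqref{b-signal} gives $q\cdot b(x)\le-2c_2$ with $c_2=\sigma\beta(1/2)/12$. By \eqref{mean} and Taylor's formula, there is $\gamma\in(0,K_{\min}/4]$, independent of $\eta$, such that for large $i$
\begin{equation}\label{super}
 \E_x\,e^{s\,q\cdot\xi}\le1-c_2s\qquad\text{for }0<s\le\gamma\,.
\end{equation}
The constant $H$ in \eqref{harnack} does not depend on $\eta$ either. We choose
\[
 \eta=\frac{\gamma\sigma\varrho}{64H}\,.
\]

\subsection*{Formation of plateaus}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
It remains to disprove \eqref{hypo}. The statement on the norm then follows from the semigroup property. The notation $o(R)$ refers to $i\to\infty$.

\medskip
\paragraph{\bf Step 1. The density along the axis.}
On the segment $\{se_1:3\eta R\le s\le5R\}$, the vector $b$ is a positive multiple of $e_1$, and its length is bounded above and below. Fix $n$ and apply the second bound of Lemma \ref{lem:lln} repeatedly along this segment, using \eqref{harnack} for the last incomplete step. There are at most $CR/n$ steps, so the total loss is a factor $\exp(-CR/\sqrt n-Cn)$. Since $n$ is arbitrary,
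\begin{equation}\label{axis}
 \bar a(s'e_1)\ge e^{-o(R)}\,\bar a(se_1)\qquad\text{uniformly for }3\eta R\le s\le s'\le4R\,.
\end{equation}
Put $m=-\log\bar a(Rz)$. By \eqref{axis} and \eqref{harnack}, for large $i$,
\begin{equation}\label{m}
 0\le m\le4H\eta R=\gamma\sigma\varrho R/16\,.
\end{equation}

\medskip
\paragraph{\bf Step 2. A Lyapunov function.}
Fix $\eps\in(0,\gamma)$ and write $y=x_1-3R$. Define
\[
 \Phi(x)=m+\min\Big\{\gamma\Big(\frac{\sigma y}4-|x_\perp|\Big)\,,\ \gamma\Big(\frac{\varrho R}4-y\Big)\,,\ -\eps y\Big\}\,,\qquad W=e^\Phi\,.
\]
The function $\Phi$ is bounded above and $2\gamma$-Lipschitz. Hence $W$ is bounded, and $PW\le W\,\E e^{\tau/2}=2W$. By \eqref{m}, on $\{\Phi>0\}$ we have $-\varrho R/4<y<\varrho R/2$ and $|x_\perp|<\varrho R/4$. This set is therefore contained in $B(Rz,\varrho R)$. Let
\[
 \Omega=\{\Phi>0\,,\ |x_\perp|\le wR\,,\ y\le4wR/\sigma\}\,.
\]

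Suppose that $\Phi(x)>0$ and $x\notin\Omega$. If $|x_\perp|\le wR$, the first function in the minimum is positive and the third is negative, so the first is not minimal at $x$. In all cases, a function that attains the minimum at $x$ is concave and has gradient $sq$ at $x$, with $s\in\{\eps,\gamma\}$ and $q$ as in \eqref{vectors}. Thus $\Phi(x+\xi)\le\Phi(x)+s\,q\cdot\xi$, and \eqref{super} gives $PW(x)\le(1-c_2\eps)W(x)$.

On $\Omega$ we have $\Phi\le m+\gamma wR$. The identity $\int(W-PW)\,a\,dx=0$ now yields
\[
 \int W\,a\,dx\le\Big(1+\frac1{c_2\eps}\Big)\int_{\{\Phi\le0\}\cup\Omega}W\,a\,dx\le\Big(1+\frac1{c_2\eps}\Big)\big(1+e^{m+\gamma wR}a(\Omega)\big)\,.
\]
Since $w\to0$, every point of $\Omega$ is within distance $o(R)$ of the segment $\{se_1:2R\le s\le3R\}$. By \eqref{axis} and \eqref{harnack}, $\bar a\le e^{-m+o(R)}$ on $\Omega$. Covering $\Omega$ by $O(R^d)$ unit balls centred in $\Omega$, we conclude that
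\begin{equation}\label{Wbound}
 \int W\,a\,dx\le e^{o(R)}\,.
\end{equation}

\medskip
\paragraph{\bf Step 3. Conclusion.}
Let $x^*=(3+\varrho/8)Re_1$ and $B^*=B(x^*,\sigma\varrho R/80)$. On $B^*$ we have $\varrho R/16\le y\le\varrho R/4$ and $|x_\perp|\le\sigma y/4$, so $\Phi\ge m-\eps R$ there. By \eqref{Wbound} and \eqref{axis},
\[
 a(B^*)\le e^{-m+\eps R+o(R)}\le e^{\eps R+o(R)}\,\bar a(x^*)\,.
\]
Since $\eps$ is arbitrary and $a$ is comparable to $\rho$, this means that $\rho(B^*)\le e^{o(R)}\rho(B(x^*,1))$. The radius of $B^*$ is proportional to $R$, and $\rho(B^*)\to0$. Hence \eqref{growth} fails for every choice of $C,\lambda>0$, and so does \eqref{hypo}.
\end{proof}

\end{document}
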